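\documentclass[showpacs,amsmath,amssymb]{revtex4}
\begin{document}

\title{Hierarchic trees with continuous branching: when does the
renormalization group equation define a partition function?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The directed random walk on a hierarchic tree with branching number
$q\to1$ is described by the equation
$\partial_tG=\phi(\partial_x)G+G\ln G$. Its solution has been
interpreted as the Laplace transform of a random partition function.
We prove that, in the thermodynamic limit, this is correct throughout
the high temperature phase if and only if the L\'evy disorder has no
negative jumps. In that case the travelling wave is, at every
temperature, the Laplace transform of a self-decomposable law, which
we construct from a continuous-state branching process. At finite
depth the partition function exists for normal and gamma disorder,
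but it can fail to exist for Poisson disorder. We also show that the
mean free energy stays within an explicit constant of that of the
random branching model.
\end{abstract}
\pacs{05.40.-a, 02.50.Ey, 75.10.Nr}
\maketitle

\section{Introduction}

Directed polymers on trees \cite{ds} are a basic solvable example of
freezing in a disordered system. They are closely related to
multiplicative cascades \cite{kp} and to logarithmically correlated
potentials \cite{cl}. Their generating function obeys an exact
recursion, in which the branching number $q$ is simply a parameter.

Saakian \cite{sa,sb} studied the limit $q\to1$ of this recursion and
obtained a reaction-diffusion equation for general disorder. He found
the high temperature free energy and the transition point from a
travelling wave ansatz, and proposed to recover the law of the
partition function by inverting the solution. However, a non-integer
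power of a Laplace transform need not be a Laplace transform, so such
a law need not exist. The rigorous theory of fronts does not decide
this point. It treats either the position and shape of a front
\cite{br,gr,hu}, or branching systems whose particles are given in
advance \cite{hs,ai,ma,gj}. In this article we find a necessary and
sufficient condition for the limiting law to exist, and we construct
that law.

Let $X_t$ be a non-deterministic L\'evy process with Gaussian variance
$\sigma^2$ and jump measure $\nu$, and put
$\phi(\beta)=\ln\langle e^{\beta X_1}\rangle$. Take a tree with $K$
levels and branching number $q=e^\delta$. It has $e^t$ endpoints,
where $t=K\delta$ is its depth. Each link carries an independent copy
of $X_\delta$, and $y_i$ is the sum along the path to the endpoint
$i$. For integer $q$, the generating function
$\langle e^{-pZ}\rangle$ of
\begin{equation}
Z=\sum_ie^{\beta y_i},\qquad \beta>0,
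\end{equation}
is the $K$-th term of the recursion \cite{ds}
\begin{equation}
G^{(l)}=[P_\delta G^{(l-1)}]^q,\qquad G^{(0)}(p)=e^{-p},\qquad
P_t\psi(p)=\langle\psi(pe^{\beta X_t})\rangle. \label{rec}
\end{equation}
The opposite sign in the Boltzmann weight corresponds to $X\to-X$.
With $p=e^{\beta x}$, the limit $\delta\to0$ gives the equation of
Ref.~\cite{sa},
\begin{equation}
\frac{\partial G_t}{\partial t}=\phi(\partial_x)G_t+G_t\ln G_t,
\qquad G_0(p)=e^{-p}. \label{rg}
\end{equation}

Below, a \emph{Laplace transform} always means
$\langle e^{-pW}\rangle$ for a random variable $0\le W<\infty$. A law
with Laplace transform $g$ is \emph{self-decomposable} if
$g(p)/g(pe^{-a})$ is a Laplace transform for every $a>0$. A
\emph{wave of velocity $c$} is a continuous nonincreasing function
$g$, with $g(0)=1$ and $0<g(p)<1$ for $p>0$, such that $g(pe^{ct})$
solves the evolution equation in (\ref{rg}).

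Suppose that $\phi$ is finite at some positive argument. By convexity
of $\phi$, the function
\begin{equation}
v(\beta)=\frac{1+\phi(\beta)}{\beta}
\end{equation}
is finite and strictly decreasing on an interval $(0,\beta_c)$, and
is increasing or infinite beyond it. Here $0<\beta_c\le\infty$ is the
transition point. If $\beta_c$ is finite, $v(\beta_c)$ is the minimum
of $v$. Our main result is the following.

\medskip\noindent{\bf Theorem 1.} \emph{For $\beta<\beta_c$ the limit
\begin{equation}
g_\beta(p)=\lim_{t\to\infty}G_t\big(pe^{-t[1+\phi(\beta)]}\big)
\label{lim}
\end{equation}
exists and is a wave. It is a Laplace transform for all
$\beta<\beta_c$ if and only if $X$ has no negative jumps. More
precisely:}

\emph{(a) Suppose $\nu(-\infty,0)=0$. For any $\beta>0$ put
$\theta=\min(1,\beta_c/\beta)$. Up to a rescaling of $p$, there is
exactly one wave $g$ of velocity $\beta v(\theta\beta)$. It is the
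Laplace transform of a self-decomposable law with a unimodal density.
Moreover $g(p)=\langle\exp(-p^\theta W_*)\rangle$, where $W_*$ is the
normalized almost sure limit of a continuous-state branching process.}

\emph{(b) Suppose $\nu(-\infty,0)>0$. There is $\beta_0>0$ such that
$g_\beta$ is not a Laplace transform for any $\beta<\beta_0$.}
\medskip

In Sec.~II we justify Eq.~(\ref{rg}), study trees of finite depth, and
prove Theorem 1. In Sec.~III we compare the free energy with that of a
randomly branching tree.

\section{Random walks on a continuously branching tree}

\subsection{The renormalization group equation}

Write $f(G)=G\ln G$, with $f(0)=0$. Under integrals over $\nu(dy)$ we
always put $w=e^{\beta y}$. The operator $\phi(\partial_x)$ is the
generator of $P_t$,
\begin{equation}
{\cal L}\psi=b_0p\psi'+\tfrac12\sigma^2\beta^2p^2\psi''
+\int\big[\psi(pw)-\psi(p)-(w-1)p\psi'(p){\bf 1}_{y\le1}\big]\nu(dy),
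\label{gen}
\end{equation}
where $b_0$ is a constant. If $\phi(\beta)<\infty$ we may omit the
indicator, and then $b_0=\phi(\beta)$. By a solution we mean a
continuous function with values in $[0,1]$ such that
\begin{equation}
G_t=P_tG_0+\int_0^tP_{t-s}f(G_s)\,ds. \label{mild}
\end{equation}
Equivalently,
$G_{t-s}(pe^{\beta X_s})+\int_0^sf(G_{t-s'}(pe^{\beta X_{s'}}))ds'$
is a martingale in $s\in[0,t]$.

{\bf Comparison.} We use the Feynman--Kac formula in the following
form. Let $D,V,S$ be progressively measurable processes, with
$V\le1$ and with $D$, $VD$ and $S$ bounded. If
$D_s+\int_0^s(VD+S)$ is a martingale, then
\begin{equation}
\langle D_0\rangle=\Big\langle e^{\int_0^tV}D_t
+\int_0^te^{\int_0^sV}S_s\,ds\Big\rangle. \label{fk}
\end{equation}
For bounded $V$ this is an integration by parts. In general, replace
$V$ by $\max(V,-n)$, absorb the difference in $S$, and let
$n\to\infty$ by bounded convergence.

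All difference quotients of $f$ are at most $1$. Taking such a
quotient for $V$, we see that ordered initial data give ordered
solutions, and that any two solutions satisfy
\begin{equation}
|G_t-\bar G_t|\le e^tP_t|G_0-\bar G_0|. \label{stab}
\end{equation}
In particular the solution is unique.

{\bf Existence.} Let $f_\epsilon(G)=G\ln\max(G,\epsilon)$ on $[0,1]$,
and $f_\epsilon=0$ elsewhere. This function is Lipschitz with slopes
at most $1$, and $|f_\epsilon-f|\le\epsilon$ on $[0,1]$. Picard
iteration in $C[0,\infty]$, where $P_t$ is strongly continuous, solves
Eq.~(\ref{mild}) with $f_\epsilon$. Comparison with the constants $0$
and $1$ keeps the solution in $[0,1]$. By Eq.~(\ref{fk}), the
solutions for $\epsilon$ and $\epsilon'$ differ by at most
$(\epsilon+\epsilon')e^t$. They therefore converge uniformly to a
solution of Eq.~(\ref{mild}).

{\bf The limit $q\to1$.} Uniformly for $z\in[0,1]$ we have
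$z^q=z+\delta f(z)+O(\delta^2)$. Hence Eq.~(\ref{mild}) gives
$G_{s+\delta}=(P_\delta G_s)^q+o(\delta)$, uniformly in $p$ and in
$s\le t$. One step of (\ref{rec}) multiplies uniform distances by at
most $e^\delta$. Summing the errors, we get $G^{(K)}\to G_t$ uniformly
as $K\to\infty$ with $K\delta=t$. It follows that $G_t$ is
nonincreasing in $p$. Jensen's inequality at each step also gives
\begin{equation}
G_t\ge(P_tG_0)^{e^t}>0. \label{low}
\end{equation}
From now on $\Psi_t=-\ln G_t$, and $\Psi=-\ln g$ for a wave $g$.

\subsection{Zeros of the generating function}

The logarithm in Eq.~(\ref{rg}) restricts the possible laws of $Z$
severely.

\medskip\noindent{\bf Lemma.} \emph{Let $G$ be a solution, with any
initial data, such that $G_t$ is a Laplace transform for all
$t\in[0,T)$. Then, for these $t$, $G_t$ has no zeros in
${\rm Re}\,p>0$, and $\Psi_t(p)/p$ is a convex function of $p^2$ on
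the positive axis.}
\medskip

{\bf Proof.} Each $G_t$ is analytic and bounded by $1$ in the
half-plane. By Vitali's theorem it is jointly continuous in $(t,p)$
there. Cauchy's estimates bound $p^j\partial_p^jG_t$ uniformly in
every sector $|\arg p|\le\alpha<\pi/2$. Thus ${\cal L}G_t$ is also
analytic and jointly continuous. For $p>0$, Eq.~(\ref{mild}) can now
be differentiated in time, and it yields
\begin{equation}
\int_{t_1}^{t_2}G_s\ln G_s\,ds
=G_{t_2}-G_{t_1}-\int_{t_1}^{t_2}{\cal L}G_s\,ds. \label{mono}
\end{equation}
The right side is single-valued in the half-plane.

Suppose that $G_{t_1}$ has a zero. Choose a loop in the half-plane,
based at $p=1$ and avoiding the zeros, along which $\arg G_{t_1}$
increases by $2\pi m$ with $m\ge1$. If $t_2>t_1$ is close to $t_1$,
the same holds for every $G_s$ with $s\in[t_1,t_2]$. Continuation
along the loop changes the left side of Eq.~(\ref{mono}) at $p=1$ by
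$2\pi im\int_{t_1}^{t_2}G_s(1)ds\ne0$. This is a contradiction.

So $-\ln|G_t|$ is a nonnegative harmonic function in the half-plane.
On the positive axis its Poisson representation reads
\begin{equation}
\frac{\Psi_t(p)}{p}=a+\int\frac{\rho(ds)}{p^2+s^2},\qquad \rho\ge0,
\end{equation}
which is convex in $p^2$. $\square$

\subsection{Trees of finite depth}

A model of depth $T$ should assign a partition function to each of its
subtrees. It therefore requires $G_t$ to be a Laplace transform for
all $t\le T$.

The Thorin class ${\cal T}$ consists of the laws on $[0,\infty)$ whose
Laplace transform is
\begin{equation}
\exp\Big[-ap-\int_0^\infty(1-e^{-px})\frac{k(x)}{x}dx\Big],
\label{th}
\end{equation}
with $a\ge0$ and $k$ completely monotone. This class is closed under
weak limits and under positive powers of the Laplace transform
\cite{bo92}. It contains the lognormal laws \cite{tho}. Bondesson
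\cite{bo15} proved that it is also closed under products of
independent random variables.

\medskip\noindent{\bf Theorem 2.} \emph{Fix $\beta>0$. No moment
condition on $X$ is needed.}

\emph{(a) If $X$ has negative jumps, every interval $(0,T)$ contains
a depth $t$ at which $G_t$ is not a Laplace transform.}

\emph{(b) $G_t$ is the Laplace transform of a law in ${\cal T}$ for
all $t$ if and only if $X$ has no negative jumps and the image $\mu$
of $\nu$ under $y\mapsto e^{\beta y}-1$ is $k(x)dx/x$, with $k$
completely monotone.}
\medskip

{\bf Proof of (a).} Eq.~(\ref{mild}) at $t=0$ gives
\begin{eqnarray}
\chi(p)&\equiv&\lim_{t\to0}\frac{\Psi_t(p)-p}{t}
=p-e^p{\cal L}e^{-p}\nonumber\\
&=&(1+b_0)p-\tfrac12\sigma^2\beta^2p^2
-\int\big[e^{p(1-w)}-1-p(1-w){\bf 1}_{y\le1}\big]\nu(dy). \label{chi}
\end{eqnarray}
If all $G_t$ with $t<T$ are Laplace transforms, the Lemma shows that
$\chi(p)/p$ is convex in $p^2$. Hence $\chi(p)\ge-Cp^3$ for $p\ge1$.
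The integrand in Eq.~(\ref{chi}) is nonnegative for $y\le1$, and at
least $-1$ for $y>1$. If $\nu$ charges $\{w\le1-\epsilon\}$, then
$\chi(p)\le Cp-C^{-1}e^{\epsilon p}$ for large $p$. The two bounds are
incompatible.

{\bf Proof of (b).} Assume the condition on $\mu$, and write
$k(x)=\int_{(0,\infty)}e^{-sx}U(ds)$. Let $k_n$ be obtained by
restricting $U$ to $[1/n,n]$. Let $Y$ be the driftless subordinator
with jump measure $k_n(x)dx/x$. The law of $1+Y_s$ is in ${\cal T}$
for each $s$. By Bondesson's theorem, so is the law of
\begin{equation}
\lim_{m\to\infty}\prod_{j=1}^m
\big(1+Y_{j\delta/m}-Y_{(j-1)\delta/m}\big)
=\prod_{s\le\delta}(1+Y_s-Y_{s-})=e^{\beta X^{(n)}_\delta}.
\end{equation}
Here $X^{(n)}$ is a subordinator whose jump measure increases to $\nu$
with $n$. After adding a suitable drift and an independent Brownian
motion, $X^{(n)}_\delta$ converges in law to $X_\delta$. These
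additions multiply the exponential by an independent lognormal or
constant factor. Thus the law of $e^{\beta X_\delta}$ is in
${\cal T}$. Both operations in (\ref{rec}) then preserve ${\cal T}$,
for every real $q>0$, and so does the limit $\delta\to0$.

Conversely, let $G_t$ have the form (\ref{th}) with a function $k_t$.
By (a) there are no negative jumps. Taking the second difference with
unit step in Eq.~(\ref{chi}), we find for $p>0$
\begin{equation}
\lim_{t\to0}\int_0^\infty e^{-px}(1-e^{-x})^2\frac{k_t(x)}{tx}dx
=\sigma^2\beta^2+\int e^{-px}(1-e^{-x})^2\mu(dx).
\end{equation}
By the continuity theorem, $k_t(x)dx/(tx)\to\mu$ vaguely on
$(0,\infty)$. The functions $k_t/t$ are monotone, so they are locally
bounded as $t\to0$. A subsequence converges to a completely monotone
$k$, and $\mu=k(x)dx/x$. $\square$

\subsection{Different distributions}

We now go through the examples of Ref.~\cite{sa}.

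{\bf Normal disorder.} Here $\nu=0$. By Theorem 2(b), the partition
function exists at every depth and temperature.

{\bf Gamma disorder.} For $\nu(dy)=\gamma e^{-ay}dy/y$ on $y>0$, we
have
\begin{equation}
k(x)=\frac{\gamma x(1+x)^{-1-a/\beta}}{\ln(1+x)}
=\gamma\int_0^1(1+x)^{-s-a/\beta}ds.
\end{equation}
This is completely monotone, so the partition function again exists at
every depth and temperature.

{\bf Binomial disorder.} A two-point law is not infinitely divisible.
It cannot be split among arbitrarily many levels, and so it does not
define a process $X$.

{\bf Poisson disorder.} Negative Poisson jumps, as in the log-Poisson
cascade of turbulence \cite{sl}, are excluded by Theorem 2(a). For
positive jumps we prove that \emph{if $\sigma=0$,
$\nu=\gamma\delta_1$ and $\beta\ne\ln2$, then $G_t$ is not a Laplace
transform for any sufficiently small $t>0$.}

A drift only rescales $p$, so we take
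${\cal L}\psi(p)=\gamma[\psi(wp)-\psi(p)]$ with $w=e^\beta$. Since
$G_t>0$, the solution is smooth in $t$. Its derivatives
$E_n=\partial_t^nG_t|_{t=0}$ are $E_0=e^{-p}$ and
\begin{eqnarray}
E_1&=&\gamma e^{-wp}-(\gamma+p)e^{-p},\qquad
E_2=({\cal L}+1-p)E_1,\nonumber\\
E_3&=&({\cal L}+1-p)E_2+e^pE_1^2,\nonumber\\
E_4&=&({\cal L}+1-p)E_3+3e^pE_1E_2-e^{2p}E_1^3.
\end{eqnarray}
The last term of $E_4$ contains $-\gamma^3e^{-z_*p}$, where
$z_*=3w-2$. Every other term in $E_0,\dots,E_4$ is a multiple of
$p^le^{-zp}$, with $l\le4$ and
\begin{equation}
z\in\{1,\ w,\ w^2,\ w^3,\ w^4,\ 2w-1,\ 2w^2-w,\ w^2+w-1\}.
\label{list}
\end{equation}
For $w>1$ the value $z_*$ occurs in this list only if $w=2$.

Choose a real polynomial $B$ with $B(e^{-z_*})=1$ and with a triple
zero at $e^{-z}$ for each $z$ in (\ref{list}). Write
$B(s)^2=\sum_jB_js^j$. Then
$\sum_jB_jj^le^{-zj}=(-\partial_z)^lB(e^{-z})^2$ vanishes for these
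$z$ and for $l\le4$. Therefore
\begin{equation}
\sum_jB_jG_t(j)=-\frac{\gamma^3t^4}{24}+O(t^5).
\end{equation}
If $G_t$ were the Laplace transform of $Z$, the left side would equal
$\langle B(e^{-Z})^2\rangle\ge0$. This proves the claim.

Theorem 1(a) shows that this defect disappears in the thermodynamic
limit. The same theorem covers every compound Poisson law with
positive jumps for which $\beta_c>0$.

\subsection{The high temperature phase}

We prove that the limit (\ref{lim}) exists. Let $\beta<\beta_c$ and
$c=1+\phi(\beta)$, and put
\begin{equation}
\xi_t=\beta X_t-ct,\qquad Q_t\psi(p)=\langle\psi(pe^{\xi_t})\rangle.
\label{xi}
\end{equation}
The function $g_t(p)=G_t(pe^{-ct})$ solves Eq.~(\ref{mild}) with $Q$
in place of $P$. Choose $r\in(1,2]$ such that
\begin{equation}
\kappa\equiv r\beta[v(\beta)-v(r\beta)]>0.
\end{equation}
Then $Q_tp=e^{-t}p$ and $Q_tp^r=e^{-(1+\kappa)t}p^r$.

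Eq.~(\ref{low}) and Jensen's inequality give $g_t\ge e^{-p}$, so that
$h_t=1-g_t\le p$. The reaction term for $h$ is
\begin{equation}
F(h)=-(1-h)\ln(1-h)=h-R(h),\qquad
R(h)=\sum_{j\ge2}\frac{h^j}{j(j-1)}, \label{F}
\end{equation}
and $h^2/2\le R(h)\le h^2$. Eq.~(\ref{fk}) with $V=1$ gives
\begin{equation}
p-h_t=e^tQ_t(p-h_0)+\int_0^te^sQ_sR(h_{t-s})\,ds.
\end{equation}
Both $p-h_0$ and $R(h_{t-s})$ lie between $0$ and $p^r$. Hence
\begin{equation}
0\le p-h_t(p)\le Mp^r,\qquad M=\max(1,1/\kappa). \label{mom}
\end{equation}
Eq.~(\ref{stab}) now gives $|g_{t+s}-g_t|\le Mp^re^{-\kappa t}$ for
all $s\ge0$. Thus $g_t$ converges locally uniformly to a stationary
solution $g_\beta$. It obeys (\ref{mom}) and $g_\beta\ge e^{-p}$, so
it is a wave of velocity $c$. By Eq.~(\ref{stab}), it is the only wave
of this velocity with $1-g(p)=p+O(p^r)$.

\subsection{Travelling waves in the absence of negative jumps}

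We prove Theorem 1(a). The idea is to cut the tree where the paths
first reach a given level, instead of cutting it at a given depth.
This idea is due to Neveu \cite{ne} for branching Brownian motion, and
was used for super-Brownian motion in Ref.~\cite{ky}. In those models
the branching process is available from the outset. Here we must first
build it from the equation.

Let $c=\beta v(\theta\beta)$ and define $\xi$ by Eq.~(\ref{xi}). Then
$e^{\theta\xi_t+t}$ is a positive martingale, so $\xi_t\to-\infty$.
The times $\tau_a=\inf\{s:\xi_s\le-a\}$, $a\ge0$, are therefore
finite. Since there are no negative jumps, $\xi_{\tau_a}=-a$. From
$\langle\int_0^\infty e^{\theta\xi_s}ds\rangle=1$ and the strong
Markov property we get
\begin{equation}
\Big\langle\int_0^{\tau_a}e^{\theta\xi_s}ds\Big\rangle
=1-e^{-\theta a}. \label{occ}
\end{equation}

For $\lambda>0$ consider the following equation for a locally bounded
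function $a\mapsto u_a\ge0$:
\begin{equation}
u_a=\lambda-\ln\Big\langle\exp\Big(-\int_0^{\tau_a}u_{a+\xi_s}ds\Big)
\Big\rangle,\qquad a\ge0. \label{D}
\end{equation}
It holds if and only if $u_0=\lambda$ and, for each $a$, the process
\begin{equation}
\exp(-u_{a+\xi_s})+\int_0^sf\big(\exp(-u_{a+\xi_{s'}})\big)ds'
\label{mart}
\end{equation}
stopped at $\tau_a$ is a martingale. One direction is Eq.~(\ref{fk})
with $V=-u$. The other follows from the Markov property and the
identity $e^{-\int_0^\tau u}=1-\int_0^\tau u\,e^{-\int_s^\tau u}ds$,
where $u$ is evaluated along the path.

{\bf Construction of a solution.} A Bernstein function will mean a
function $d\lambda+\int(1-e^{-\lambda x})\Pi(dx)$ with $d\ge0$ and
$\Pi\ge0$. These are exactly the Laplace exponents of infinitely
divisible laws on $[0,\infty)$. They are closed under finite-valued
positive mixtures, under composition, and under pointwise limits that
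are continuous at $0$ \cite{ssv}.

Start from $u^0=0$, and define $u^{n+1}$ by inserting $u^n$ in the
right side of Eq.~(\ref{D}). The sequence increases. By Jensen's
inequality and Eq.~(\ref{occ}), it satisfies
$u_a^n\le\lambda e^{\theta a}$. Its limit $u_a(\lambda)$ therefore
solves Eq.~(\ref{D}), and
\begin{equation}
\lambda<u_a(\lambda)\le\lambda e^{\theta a}\qquad(a,\lambda>0).
\label{ub}
\end{equation}

Assume that every $u^n_a$ is a Bernstein function of $\lambda$. For
$0\le b\le a$,
\begin{equation}
\ell_{a,b}(\lambda)=\Big\langle\exp\Big(-\int_0^{\tau_b}
u^n_{a+\xi_s}(\lambda)ds\Big)\Big\rangle
\end{equation}
is then a mixture of Laplace transforms, so $1-\ell_{a,b}$ is a
Bernstein function. Eq.~(\ref{occ}) gives
$1-\ell_{a,b}\le\lambda e^{\theta a}\theta b$. The strong Markov
property at the times $\tau_{ja/m}$ gives
$\ell_{a,a}=\prod_{j=1}^m\ell_{ja/m,a/m}$. Each factor is $1-O(1/m)$,
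uniformly in $j$, so
\begin{equation}
u^{n+1}_a(\lambda)-\lambda=-\ln\ell_{a,a}(\lambda)
=\lim_{m\to\infty}\sum_{j=1}^m\big[1-\ell_{ja/m,a/m}(\lambda)\big].
\end{equation}
This is a Bernstein function. By induction and passage to the limit,
so is $u_a(\lambda)-\lambda$.

{\bf Uniqueness.} Take two solutions of Eq.~(\ref{D}) with the same
$\lambda$, and let $h_1(a),h_2(a)$ be the corresponding functions
$1-e^{-u_a}$. Both lie in $[h_*,1)$, where $h_*=1-e^{-\lambda}$. Put
$V_1=F(h_1)/h_1$, and let $V$ be the slope of $F$ between $h_1$ and
$h_2$. Since $F(0)=0$ and $F''\le-1$, we have $V\le V_1-h_*/2$. Apply
Eq.~(\ref{fk}) along the path $a+\xi_s$ stopped at $\tau_a$, first to
$h_1$ and then to $h_1-h_2$. This gives
\begin{equation}
h_*\big\langle e^{\int_0^tV_1};\tau_a>t\big\rangle\le1,\qquad
|h_1(a)-h_2(a)|\le\big\langle e^{\int_0^tV};\tau_a>t\big\rangle
\le\frac{e^{-h_*t/2}}{h_*}.
\end{equation}
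Letting $t\to\infty$, we get $h_1=h_2$.

{\bf The branching process.} By the strong Markov property,
$a\mapsto u_{a+b}(\lambda)$ solves Eq.~(\ref{D}) with $u_b(\lambda)$
in place of $\lambda$. Uniqueness gives $u_{a+b}=u_a\circ u_b$. This
semigroup of Bernstein functions defines a continuous-state branching
process:
\begin{equation}
N_0=1,\qquad\langle e^{-\lambda N_{a+b}}\,|\,N_a\rangle
=e^{-N_au_b(\lambda)}.
\end{equation}
It plays the role of the amount of branches stopped at the level $-a$.

The slope $u_a'(0)$ is multiplicative in $a$. By (\ref{ub}) it equals
$e^{\theta'a}$ with $0\le\theta'\le\theta$. Divide Eq.~(\ref{D}) by
$\lambda$ and let $\lambda\to0$. Dominated convergence gives
Eq.~(\ref{occ}) with $\theta'$ in place of $\theta$, which forces
$\theta'>0$. Letting $a\to\infty$, we obtain
$c\theta'-\phi(\theta'\beta)=1$, that is,
$v(\theta'\beta)=v(\theta\beta)$. Since $v$ is strictly decreasing up
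to $\theta\beta$, we conclude that
\begin{equation}
u_a'(0)=e^{\theta a}. \label{slope}
\end{equation}

{\bf The wave.} Each $u_a$ is an increasing bijection of
$[0,\infty)$. Setting $u_{-a}=u_a^{-1}$ extends the semigroup to a
group. By (\ref{ub}), $u_x(1)$ is continuous and increasing in $x$,
and $u_a$ has no positive fixed point for $a>0$. Hence $u_x(1)$ runs
from $0$ to $\infty$. Define $\Psi(e^x)=u_x(1)$ and $g=e^{-\Psi}$.
Then
\begin{equation}
\Psi(pe^a)=u_a(\Psi(p)). \label{flow}
\end{equation}
Take $\lambda=\Psi(pe^{-a})$ in (\ref{mart}). We see that
$g(pe^{\xi_s})+\int_0^sf(g(pe^{\xi_{s'}}))ds'$, stopped at $\tau_a$,
is a martingale. Letting $a\to\infty$ shows that $g$ is a wave.

Conversely, for any wave of velocity $c$, the function
$a\mapsto\Psi(pe^a)$ solves Eq.~(\ref{D}) with $\lambda=\Psi(p)$. So
every such wave obeys Eq.~(\ref{flow}), and is the one just
constructed up to a rescaling of $p$.

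{\bf The limiting law.} By Eq.~(\ref{flow}),
$\exp[-\Psi(pe^{-a})N_a]$ is a bounded martingale in $a$, with mean
$g(p)$; compare Ref.~\cite{gy}. Taking $p=1$, we find that
\begin{equation}
W_*=\lim_{a\to\infty}\Psi(e^{-a})N_a
\end{equation}
exists almost surely. Eqs.~(\ref{slope}) and (\ref{flow}) give
$\Psi(pe^{-a})/\Psi(e^{-a})\to p^\theta$. Consequently
\begin{equation}
g(p)=\langle\exp(-p^\theta W_*)\rangle,
\end{equation}
and $g(0+)=1$ shows that $W_*<\infty$. As a limit of infinitely
divisible variables, $W_*$ is infinitely divisible. Since
$\theta\le1$, $\Psi$ is a composition of two Bernstein functions, and
$g$ is a Laplace transform. For $\beta<\beta_c$ and $g=g_\beta$ we
have $\Psi(p)\sim p$ at $0$, so the limiting partition function is
simply $\lim e^{-a}N_a$.

Eq.~(\ref{D}) now shows that
\begin{equation}
\frac{g(p)}{g(pe^{-a})}=\Big\langle\exp\Big(-\int_0^{\tau_a}
\Psi(pe^{\xi_s})ds\Big)\Big\rangle
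\end{equation}
is a Laplace transform. The law is thus self-decomposable. This last
step is the first passage argument known for exponential functionals
of L\'evy processes \cite{blm}.

The law is not a point mass. Otherwise the wave equation would make
$e^p{\cal L}e^{-p}$ linear in $p$, whereas by Eq.~(\ref{chi}) it is
strictly convex. A nondegenerate self-decomposable law has a unimodal
density \cite{ya,sato}. This proves Theorem 1(a). $\square$

\subsection{Travelling waves in the presence of negative jumps}

We prove Theorem 1(b). Suppose that $\nu(-\infty,0)>0$, and that
$g=g_\beta$ is the Laplace transform of a variable $W$ along a
sequence $\beta\to0$. The constants $C$ below do not depend on
$\beta$, $p$ or $A$. For small $\beta$ we may take $r=2$ in
(\ref{mom}), with $\kappa=1+2\phi(\beta)-\phi(2\beta)\ge1/2$. Thus
$\langle W\rangle=1$ and $\langle W^2\rangle\le4$.

Put $H=\Psi-p\Psi'$. Since $(\Psi/p)'=-H/p^2$, the Lemma applied to
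$g(pe^{ct})$ shows that
\begin{equation}
H(p)/p^3\ \hbox{is nonincreasing}. \label{cub}
\end{equation}
We shall see that negative jumps make $H$ grow too fast for this.

Let $\langle\cdot\rangle_p$ be the average with weight $e^{-pW}/g(p)$,
and let $\omega(z)=e^z-1-z$. Divide the wave equation
$cpg'={\cal L}g+g\ln g$ by $g$, and use $b_0=\phi(\beta)=c-1$. The
result is
\begin{equation}
H(p)=\tfrac12\sigma^2\beta^2p^2\langle W^2\rangle_p
+\int\big\langle\omega\big(p(1-w)W\big)\big\rangle_p\,\nu(dy).
\label{H}
\end{equation}
We have $\langle W\rangle_p=\Psi'(p)\le1$ and
$\langle W^2\rangle_p\le4$, because the weight decreases with $W$.

{\bf Upper bound.} For $z\le0$ we have $\omega(z)\le z^2/2$. The
positive jumps therefore contribute to Eq.~(\ref{H}) at most
$2p^2\int_{y>0}(w-1)^2\nu(dy)\le C\beta^2p^2$. For $y<0$ put
$z=p(1-w)>0$. Then
\begin{equation}
\langle\omega(zW)\rangle_p\le\frac{z^2}{2}\langle W^2e^{zW}\rangle_p
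=\frac{z^2}{2}\,\frac{g(pw)}{g(p)}\langle W^2\rangle_{pw}\le2z^2e^z.
\end{equation}
Hence
\begin{equation}
H(p)\le CJ(p),\qquad J(p)=\beta^2p^2+\int_{y<0}z^2e^z\,\nu(dy).
\end{equation}
Define $p_\beta$ by $J(p_\beta)=1$. Then $\beta p_\beta\le1$. Also
$p_\beta\to\infty$, because $J(p)\to0$ for fixed $p$ as $\beta\to0$.
Since $J(p)/p^2$ increases, and by (\ref{cub}),
\begin{equation}
H(p)\le C(p/p_\beta)^2\quad(p\le p_\beta),\qquad
H(p)\le C(p/p_\beta)^3\quad(p\ge p_\beta). \label{Hb}
\end{equation}

{\bf Lower bound.} The identity
\begin{equation}
1-\Psi'(p)=\frac{H(p)}{p}+\int_0^p\frac{H(s)}{s^2}ds
\end{equation}
and (\ref{Hb}) give $1-\Psi'(Ap_\beta)\le CA^2/p_\beta$ for $A\ge1$.
So for each fixed $A$ we have $\Psi'(Ap_\beta)\ge1/2$ once $\beta$ is
small. Keep only the negative jumps in Eq.~(\ref{H}), and apply
Jensen's inequality. With $z_\beta=p_\beta(1-e^{\beta y})$ we obtain,
for such $\beta$,
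\begin{equation}
\int_{y<0}\omega(Az_\beta/2)\,\nu(dy)\le H(Ap_\beta)\le CA^3.
\label{key}
\end{equation}

{\bf The contradiction.} Pass to a subsequence on which
$\beta p_\beta\to\eta\in[0,1]$, so that $z_\beta\to\eta|y|$. If
$\eta>0$, Fatou's lemma gives
$\int_{y<0}\omega(A\eta|y|/2)\nu(dy)\le CA^3$ for all $A\ge1$. This is
impossible, since the left side grows exponentially in $A$.

If $\eta=0$, split the integral in $J(p_\beta)$ at
$z_\beta=\Lambda$. Using (\ref{key}) with $A=4$,
\begin{equation}
1=J(p_\beta)\le\beta^2p_\beta^2
+e^\Lambda\int_{y<0}\min(\Lambda,\beta p_\beta|y|)^2\nu(dy)
+C\sup_{z>\Lambda}\frac{z^2e^z}{\omega(2z)}.
\end{equation}
The first two terms vanish as $\beta\to0$, by dominated convergence.
The last vanishes as $\Lambda\to\infty$. This is again a
contradiction, and Theorem 1 is proved. $\square$

{\bf A solvable example.} The restriction to small $\beta$ in
Theorem 1(b) cannot be removed. For $\alpha>0$ take $\sigma=0$ and
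\begin{equation}
\nu(dy)=\frac{\alpha e^{\alpha y}}{1-e^y}dy,\qquad y<0.
\end{equation}
At $\beta=1$ we have
$\int(1-w)^n\nu(dy)=\alpha(n-1)!/(\alpha)_n$, where $(\alpha)_n$ is
the rising factorial. For $r=2$ this gives
$\kappa=\alpha/(\alpha+1)>0$, so $\beta_c>1$. Try the gamma law
$g(p)=(1+p/\alpha)^{-\alpha}$, and put $s=p/(\alpha+p)$. The left side
of Eq.~(\ref{H}) is $\alpha\sum_{n\ge2}s^n/n$. The right side is
\begin{equation}
\int\big\{[1-s(1-w)]^{-\alpha}-1-\alpha s(1-w)\big\}\nu(dy)
=\sum_{n\ge2}\frac{(\alpha)_n}{n!}s^n\,
\frac{\alpha(n-1)!}{(\alpha)_n},
\end{equation}
which is the same. By the uniqueness statement of Sec.~II\,E,
$g_1(p)=(1+p/\alpha)^{-\alpha}$. This disorder thus has a limiting law
at $\beta=1$, and none at small $\beta$.

\section{Comparison with random branching}

In the second model of Ref.~\cite{sa}, particles move as $X$ and split
in two at unit rate. Its partition function $\tilde Z_t$ always
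exists. The Laplace transform $\tilde G_t$ solves Eq.~(\ref{mild})
with $G^2-G$ in place of $G\ln G$. For continuous branching define
\begin{equation}
\Phi_t=\int_0^\infty\big[e^{-p}-G_t(p)\big]\frac{dp}{p}.
\end{equation}
This equals $\langle\ln Z\rangle$ whenever $Z$ exists, and it remains
meaningful when $Z$ does not.

\medskip\noindent{\bf Theorem 3.} \emph{If $\phi(\beta)<\infty$ and
$\langle|X_1|\rangle<\infty$, then for all $t$}
\begin{equation}
0\le\Phi_t-\langle\ln\tilde Z_t\rangle
\le2\big[1+\phi(\beta)-\beta\langle X_1\rangle\big].
\end{equation}

{\bf Proof.} Put $h=1-G$ and $\tilde h=1-\tilde G$. By Eq.~(\ref{F}),
$h(1-h)\le F(h)\le h(1-h/2)$. Thus $h$ is a supersolution, and $h/2$
a subsolution, of the equation for $\tilde h$. Eq.~(\ref{fk}) gives
$\tilde h\le h\le2\tilde h$. Hence
$h-\tilde h\le\min(\tilde h,1-\tilde h)\le2\tilde h(1-\tilde h)$, and
\begin{equation}
0\le\Phi_t-\langle\ln\tilde Z_t\rangle\le2\Delta_t,\qquad
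\Delta_t=\int_0^\infty\tilde G_t(1-\tilde G_t)\frac{dp}{p}.
\end{equation}
We bound $\Delta_t$ by the growth of the mean, following the idea of
Dekking and Host \cite{dh}. The measure $dp/p$ is invariant under
$P_t$. Integrating the equation for $\tilde G$ therefore gives
\begin{equation}
\langle\ln\tilde Z_t\rangle
=\beta t\langle X_1\rangle+\int_0^t\Delta_s\,ds.
\end{equation}
On the other hand, conditioning at time $t$ and using Jensen's
inequality,
$\langle\ln\tilde Z_{t+s}\rangle-\langle\ln\tilde Z_t\rangle
\le s[1+\phi(\beta)]$. So
$\Delta_t\le1+\phi(\beta)-\beta\langle X_1\rangle$ for almost every
$t$. Fatou's lemma extends this to every $t$. $\square$

For an independent copy $\tilde Z'_t$ we also have
$\Delta_t=\langle\ln(\tilde Z_t+\tilde Z_t')-\ln\tilde Z_t\rangle
\ge\frac12\langle|\ln\tilde Z_t-\ln\tilde Z'_t|\rangle$. Thus
$\ln\tilde Z_t$ stays within a bounded mean distance of $\Phi_t$. Any
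deterministic asymptotic formula that holds for $\ln\tilde Z_t$ in
probability then holds for $\Phi_t$, up to an additional bounded
error. This transfers the known results on the frozen phase
\cite{ds,hs,ma}, under the hypotheses of those papers, to continuous
branching.

\section{Conclusions}

Ref.~\cite{sa} presented Eq.~(\ref{rg}) as the exact equation of a
disordered model with general disorder. We have confirmed that it is
the limit of the recursion for every L\'evy process. Whether it
describes a random partition function, however, depends on the
disorder. In the thermodynamic limit it does so throughout the high
temperature phase exactly when there are no negative jumps. The law
then comes from a genuine branching process, indexed by level rather
than by depth.

Finite trees are more restrictive. Normal and gamma disorder are
admissible. Poisson disorder with positive jumps is not, except
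possibly at $\beta=\ln2$, although its thermodynamic limit is
admissible. The mean free energy is insensitive to these distinctions,
by Theorem 3, so a calculation of the bulk free energy cannot detect
them.

Two questions are not settled here. At finite depth our criterion is
necessary and sufficient only for laws in the Thorin class, and other
laws may occur for some positive jump measures. For $\beta\ge\beta_c$
we have constructed the wave at the frozen velocity and proved that it
is unique and defines a law, but we have not proved that $G_t$
converges to it.

\begin{thebibliography}{99}
\bibitem{ds} B. Derrida and H. Spohn, J. Stat. Phys. {\bf 51}, 817
(1988).
\bibitem{kp} J.-P. Kahane and J. Peyri\`ere, Adv. Math. {\bf 22}, 131
(1976).
\bibitem{cl} D. Carpentier and P. Le Doussal, Phys. Rev. E {\bf 63},
026110 (2001).
\bibitem{sa} D. B. Saakian, \emph{Directed random walks on hierarchic
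trees with continuous branching: a renormalization group approach},
arXiv:1212.0688.
\bibitem{sb} D. B. Saakian, \emph{The calculation of multi-fractal
properties of directed random walks on hierarchic trees with
continuous branching}, arXiv:1212.1536.
\bibitem{br} M. Bramson, Mem. Amer. Math. Soc. {\bf 44}, no. 285
(1983).
\bibitem{gr} C. Graham, Commun. Math. Sci. {\bf 20}, 563 (2022).
\bibitem{hu} Yuanyang Hu, \emph{Bramson correction and convergence to
the critical wave for Fisher-KPP equations on ${\mathbb Z}^d$},
arXiv:2609.10143.
\bibitem{hs} Yueyun Hu and Z. Shi, Ann. Probab. {\bf 37}, 742 (2009).
\bibitem{ai} E. A\"{\i}d\'ekon, Ann. Probab. {\bf 41}, 1362 (2013).
\bibitem{ma} T. Madaule, J. Theor. Probab. {\bf 30}, 27 (2017).
\bibitem{gj} P. Groisman and M. Jonckheere, \emph{Front propagation
and quasi-stationary distributions for one-dimensional L\'evy
processes}, arXiv:1609.09338.
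\bibitem{bo92} L. Bondesson, \emph{Generalized Gamma Convolutions and
Related Classes of Distributions and Densities} (Springer, 1992).
\bibitem{tho} O. Thorin, Scand. Actuar. J. {\bf 1977}, 121 (1977).
\bibitem{bo15} L. Bondesson, J. Theor. Probab. {\bf 28}, 1063 (2015).
\bibitem{sl} Z.-S. She and E. L\'ev\^eque, Phys. Rev. Lett. {\bf 72},
336 (1994); B. Dubrulle, Phys. Rev. Lett. {\bf 73}, 959 (1994).
\bibitem{ne} J. Neveu, in \emph{Seminar on Stochastic Processes, 1987}
(Birkh\"auser, 1988), p. 223.
\bibitem{ky} A. E. Kyprianou, R.-L. Liu, A. Murillo-Salas and
Y.-X. Ren, \emph{Supercritical super-Brownian motion with a general
branching mechanism and travelling waves}, arXiv:1005.3659.
\bibitem{ssv} R. L. Schilling, R. Song and Z. Vondra\v{c}ek,
\emph{Bernstein Functions}, 2nd ed. (de Gruyter, 2012).
\bibitem{gy} D. R. Grey, J. Appl. Probab. {\bf 11}, 669 (1974).
\bibitem{blm} J. Bertoin, A. Lindner and R. Maller,
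arXiv:math/0604551; H. Kondo, M. Maejima and K. Sato,
arXiv:math/0606084.
\bibitem{ya} M. Yamazato, Ann. Probab. {\bf 6}, 523 (1978).
\bibitem{sato} K. Sato, \emph{L\'evy Processes and Infinitely
Divisible Distributions} (Cambridge University Press, 1999), Theorems
27.13 and 53.1.
\bibitem{dh} F. M. Dekking and B. Host, Probab. Theory Relat. Fields
{\bf 90}, 403 (1991).
\end{thebibliography}

\end{document}
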